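\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hrm}{\mathrm{H}}
\newcommand{\Rrm}{\mathrm{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\wt}{\widetilde}

\title{A short proof of the independence of $\ell$-adic Galois representations over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent0em
\parskip0.8em
\maketitle

\begin{abstract}
By theorems of Serre and of Gajda and Petersen, the Galois representations on the $\ell$-adic cohomology of a separated scheme of finite type over a finitely generated extension of $\Qq$ become independent over a finite extension. We give a short proof which treats number fields and function fields together. A count of the elements of order divisible by $\ell$ in a finite linear group replaces the theorems of Nori and Larsen--Pink and all information about finite simple groups of Lie type.
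\end{abstract}

\section{Introduction}

Write $\Ll$ for the set of prime numbers. Consider a profinite group $\Gamma$, a continuous $\ell$-adic representation $\rho_\ell$ of $\Gamma$ for each $\ell\in\Ll$, and the product map $\rho=(\rho_\ell)_{\ell\in\Ll}$. In the terminology of \cite{Serre} and \cite{GP}, the family is {\em independent over} a closed subgroup $\Gamma'\subset\Gamma$ if
$$\rho(\Gamma')=\prod_{\ell\in\Ll}\rho_\ell(\Gamma'),$$
and it is {\em almost independent} if this holds for some open subgroup $\Gamma'$.

A separated scheme $X$ of finite type over a field $K$ of characteristic zero gives rise to such families. For integers $q\ge0$ and $d$, the absolute Galois group $\Gal_K$ acts on $\Hrm^q(X_{\wt K},\Qq_\ell(d))$ and on $\Hrm^q_{\mathrm c}(X_{\wt K},\Qq_\ell(d))$, where $\wt K$ is an algebraic closure of $K$. Call these representations $\rho^{(q)}_{\ell,X}(d)$ and $\rho^{(q)}_{\ell,X,\mathrm c}(d)$. Serre \cite{Serre} established almost independence over number fields and asked about finitely generated fields. Gajda and Petersen gave the answer \cite[Theorem 1.1]{GP}, and this note contains a new proof of their result.

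\begin{thm}\label{main}
Suppose that the field $K$ is finitely generated over $\Qq$ and that $X$ is a separated $K$-scheme of finite type. For all integers $q\ge0$ and $d$, each of the families $(\rho^{(q)}_{\ell,X}(d))_{\ell\in\Ll}$ and $(\rho^{(q)}_{\ell,X,\mathrm c}(d))_{\ell\in\Ll}$ is almost independent.
\end{thm}

The rational Tate module of an abelian variety $A$ is $\Hrm^1(A^\vee_{\wt K},\Qq_\ell(1))$. As in \cite{GP}, Galois theory therefore gives a statement about division fields.

\begin{coro}
For an abelian variety $A$ over such a field $K$, there is a finite extension $E/K$ over which the fields $E(A[\ell^\infty])$, $\ell\in\Ll$, are linearly disjoint.
\end{coro}

The proofs known to us all depend on the structure theory of subgroups of $\GL_n(\Ff_\ell)$. Serre uses Nori's theorem \cite{Nori} to recognize certain composition factors as groups of Lie type. He then separates different characteristics by the theorem of Artin and Kimmerle--Lyons--Sandling--Teague on the orders of these groups (cf.\ \cite[\S6]{Serre}). The proof in \cite{GP} uses both results, Serre's theorem itself, and an extension of the finiteness theorem of Katz and Lang \cite{KL} to certain infinite constant fields. Later work on geometric and group theoretical variants (\cite{BGP}, \cite{CT}, \cite{Petersen}) rests on Nori's theory or on that of Larsen and Pink \cite{LP}.

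We work instead with a single profinite group $Q$, the quotient of $\rho(\Gamma)$ by the product of its intersections with the $\ell$-adic factors. It suffices to show that $Q$ is finite. Section \ref{groups} embeds $Q$ in a product of groups which are solvable of bounded length up to bounded index. The point is that elements of order divisible by $\ell$ are rare in characteristic $\ell$ and frequent in any other characteristic (Lemmas \ref{rare} and \ref{frequent}). No simple group has to be identified. Section \ref{arith} shows that $Q$ has finitely many open subgroups of each index, all with finite abelianization, and finiteness follows. Thus the theorems of Nori, Larsen--Pink and Artin are not used, the Katz--Lang theorem is needed only in its original form, and the number field case is proved rather than assumed. The input from \'etale cohomology is the same as in \cite{GP}.

Several ideas come from earlier work. The group $Q$ is the Galois group of Serre's {\em corps d'ind\'ependance} \cite[\S2.3]{Serre}. The use of inertia groups and the combination of Jordan's theorem with Hermite--Minkowski and class field theory are also his. From \cite{GP} we take the specialization to a closed point and the use of fact (P) below. Lemma \ref{fab} is close to a result of Steklov \cite[Theorem C]{Steklov}. The algebraic group in Lemma \ref{rare} was introduced by Nori, but we need only its definition. For groups of Lie type, the contrast between the two characteristics is known from Isaacs--Kantor--Spaltenstein \cite{IKS} and Guralnick--L\"ubeck \cite{GL}.

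\begin{center}{\bf Notation and Preliminaries}\end{center}

Subgroups of profinite groups are closed and homomorphisms between them are continuous. A {\em subquotient} is a quotient of a subgroup. The {\em length} of a solvable group is its derived length. A {\em variety} is an integral separated scheme of finite type over a field. For number fields, the words {\em inertia group} and {\em unramified} refer to finite places. We use the following classical facts, together with two results on \'etale cohomology stated in Section \ref{cohom}.

\begin{enumerate}
\item[(J)] (Jordan; cf.\ \cite[Th\'eor\`eme 3$'$]{Serre}.) For each $n$ there is an integer $J=J(n)$ with this property. If $F$ is a field and $T$ is a quotient of a finite subgroup of $\GL_n(F)$ with $|T|$ invertible in $F$, then $T$ has an abelian normal subgroup of index at most $J$.
\item[(F)] (Frobenius; cf.\ \cite[\S9.1]{Hall}.) If $m$ divides the order of a finite group, then $y^m=1$ has at least $m$ solutions in that group.
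\item[(A)] In $\GL_n$ over an algebraically closed field, any family of connected closed subgroups generates a connected closed subgroup. In a connected reductive group the semisimple elements are dense (cf.\ \cite[2.2, 11.10, 13.17]{Borel}).
\item[(N)] A number field has only finitely many unramified extensions of each degree (Hermite--Minkowski). Its maximal unramified abelian extension is finite (class field theory).
\item[(P)] Let $S$ be a smooth geometrically connected variety over a number field $k$. Then $\pi_1(S_{\wt k})$ is topologically finitely generated \cite[II.2.3.1]{SGA7}, and its image in the abelianization of $\pi_1(S)$ is finite \cite[Theorem 1]{KL}.
\end{enumerate}

\section{Solvability properties of adelic linear groups}\label{groups}

Fix $n\ge1$ and a closed subgroup $H$ of $\prod_{\ell\in\Ll}\GL_n(\Zz_\ell)$. Let $H_\ell$ be the projection of $H$ to the $\ell$-th factor, and let $N_\ell$ be the intersection of $H$ with that factor. Then $N_\ell$ is normal in $H_\ell$. Being closed, $H$ contains $N:=\prod_\ell N_\ell$. Put
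$$Q:=H/N,\qquad Q_\ell:=H_\ell/N_\ell,\qquad\mbox{so that}\qquad Q\subset\prod_{\ell\in\Ll}Q_\ell.$$
The projection $H'_\ell$ of $H$ to $\prod_{p\ne\ell}\GL_n(\Zz_p)$ is isomorphic to $H/N_\ell$. Hence $Q_\ell$ is a quotient both of $H_\ell$ and of $H'_\ell$. We shall see that this forces it to be nearly solvable.

\begin{prop}\label{solv}
There is a constant $c$, depending only on $n$, such that every $Q_\ell$ has an open subgroup of index at most $c$ which is solvable of length at most $c$.
\end{prop}

Two counting lemmas prepare the proof. For a finite group $G$, let $\delta_\ell(G)$ be the proportion of its elements whose order is divisible by $\ell$. Clearly $\delta_\ell(T)\le\delta_\ell(G)$ for every quotient $T$ of $G$.

\begin{lemm}\label{rare}
Let $\ell>n$ be a prime. If $G\subset\GL_n(\Ff_\ell)$ is generated by unipotent elements and acts semisimply on $\Ff_\ell^n$, then $\delta_\ell(G)\le n^5/\ell$.
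\end{lemm}

{\em Proof.} Let $F$ be an algebraic closure of $\Ff_\ell$. Each unipotent $u\in G$ lies on the one-parameter group
$$u^t:=\sum_{i<n}\binom ti(u-1)^i\qquad(t\in F),$$
and $u^t\in G$ for $t\in\Ff_\ell$. By (A), these one-parameter groups generate a connected algebraic group $\GG\supset G$. As $u^t$ is a polynomial in $u$, the groups $G$ and $\GG$ have the same invariant subspaces in $F^n$. Since $\Ff_\ell$ is perfect, both act semisimply on $F^n$, so $\GG$ is reductive.

There are unipotent $u_1,\dots,u_m\in G$, with $m\le n^2$, such that
$$\varphi\colon F^m\to\GG,\qquad\varphi(t)=u_1^{t_1}\cdots u_m^{t_m}$$
has dense image. Indeed, the closure of the image of such a product is irreducible. If it is not $\GG$, then it is not stable under right multiplication by one of our one-parameter groups, and appending that group raises the dimension.

Let $r$ be the largest number of distinct eigenvalues of an element of $\GG$. The matrices $1,g,\dots,g^r$ are linearly dependent for all semisimple $g\in\GG$, hence for all $g\in\GG$ by (A). So an element of $\GG$ with $r$ distinct eigenvalues has squarefree minimal polynomial and is semisimple. These elements are detected by the polynomial
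$$h(g):=\det\big(\tr(g^{i+j})\big)_{0\le i,j<r}$$
of degree at most $n^2$. To see this, let $\lambda_a$ be the distinct eigenvalues of $g$ and $e_a$ their multiplicities, so that $\tr(g^{i+j})=\sum_a\lambda_a^ie_a\lambda_a^j$. If there are fewer than $r$ of them, then $h(g)=0$. If there are $r$, then Vandermonde's formula gives $h(g)=\prod_ae_a\prod_{a<b}(\lambda_a-\lambda_b)^2$, which is non-zero as $e_a\le n<\ell$. Thus $h$ is not identically zero on $\GG$, but it vanishes at every element of $G$ of order divisible by $\ell$.

For fixed $g\in G$, the polynomial $t\mapsto h(g\varphi(t))$ is non-zero and has degree at most $n^2\cdot mn\le n^5$. By the Schwartz--Zippel lemma it vanishes on a proportion at most $n^5/\ell$ of $\Ff_\ell^m$. For fixed $t\in\Ff_\ell^m$, the map $g\mapsto g\varphi(t)$ permutes $G$, so $h(g\varphi(t))=0$ for a proportion at least $\delta_\ell(G)$ of the $g\in G$. Counting the pairs $(g,t)$ in both ways gives the assertion.\hfill$\Box$

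\begin{lemm}\label{frequent}
Let $\ell>n$ and $p\ne\ell$ be primes. If $T$ is a subquotient of $\GL_n(\Ff_p)$ of order divisible by $\ell$, then $\delta_\ell(T)\ge1/(2\cdot n!)$.
\end{lemm}

{\em Proof.} Write $T=G/M$ with $G\subset\GL_n(\Ff_p)$, and let $P$ be an $\ell$-Sylow subgroup of $G$. Over $\wt\Ff_p$ the representations of $P$ are semisimple, and the irreducible ones have $\ell$-power degree. Since $n<\ell$, the group $P$ is diagonalizable. In particular $P$ is abelian, and each conjugacy class of $G$ meets $P$ in at most $n!$ elements. As $P\cap M$ is a proper subgroup of $P$, the set $P\smallsetminus M$ meets at least $|P|/(2\cdot n!)$ conjugacy classes of $G$.

Let $u\in P\smallsetminus M$, and let $C\supset P$ be its centralizer in $G$. The elements of $G$ with $\ell$-part $u$ are the products $uy$ with $y\in C$ of order prime to $\ell$. By (F) there are at least $|C|/|P|$ of them. Hence at least $|G|/|P|$ elements have $\ell$-part conjugate to $u$. Summing over the classes, we find at least $|G|/(2\cdot n!)$ elements of $G$ whose $\ell$-part is not in $M$. Their images in $T$ have order divisible by $\ell$.\hfill$\Box$

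{\em Proof of Proposition \ref{solv}.} Let $\overline H_\ell\subset\GL_n(\Ff_\ell)$ be the image of $H_\ell$ acting on the semisimplification of $\Ff_\ell^n$. The kernel of $H_\ell\to\overline H_\ell$ is a pro-$\ell$ group. Its image $U$ in $Q_\ell$ is an open normal pro-$\ell$ subgroup, and $Q_\ell/U$ is a quotient of $\overline H_\ell$.

The group $U$ lies in the image of an $\ell$-Sylow subgroup $P$ of $H'_\ell$. For $p\ne\ell$, the projection of $P$ to $\GL_n(\Zz_p)$ injects into $\GL_n(\Ff_p)$. It is therefore a finite $\ell$-group, and by (J) its length is at most $J$. So $P$ and $U$ are solvable of length at most $J$.

{\bf Claim.} {\em If $\ell>\ell_0:=2n^5\cdot n!$, then the order of $Q_\ell/U$ is prime to $\ell$.}

Suppose not. Let $G$ be the normal subgroup of $\overline H_\ell$ generated by the elements of $\ell$-power order, that is, by the unipotent elements. Its image in $Q_\ell/U$ is non-trivial and thus has a simple quotient $T$, possibly cyclic. Since $T$ is generated by elements of $\ell$-power order, $\ell$ divides $|T|$. By Clifford's theorem $G$ acts semisimply, so Lemma \ref{rare} gives
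$$\delta_\ell(T)\le\delta_\ell(G)\le n^5/\ell<1/(2\cdot n!).$$
On the other hand, $Q_\ell/U$ is a finite quotient of $H'_\ell$. Hence $T$ is a subquotient of $\GL_n(\Zz/m)$ for some $m$ prime to $\ell$. That group has a normal series whose factors are $p$-groups or groups $\GL_n(\Ff_p)$, with $p\mid m$. Being simple, $T$ is a subquotient of one of these factors. As $\ell$ divides $|T|$, the factor is some $\GL_n(\Ff_p)$. This contradicts Lemma \ref{frequent} and proves the Claim.

For $\ell>\ell_0$, fact (J) now provides an abelian subgroup of index at most $J$ in $Q_\ell/U$. Its preimage in $Q_\ell$ is solvable of length at most $J+1$. For $\ell\le\ell_0$, the group $U$ itself has index at most $\ell_0^{n^2}$. We may take $c=\max(J+1,\ell_0^{n^2})$.\hfill$\Box$

\section{An independence criterion for the fundamental group}\label{arith}

In this section $S$ is a smooth geometrically connected variety over a number field $k$, with a $k$-rational point. The case $\dim S=0$ is allowed. Put $\Gamma=\pi_1(S)$ and $\Delta=\pi_1(S_{\wt k})$. The rational point gives a section $s\colon\Gal_k\to\Gamma$, so that $\Gamma=\Delta\rtimes s(\Gal_k)$. Almost independence can be deduced from the behaviour of the inertia groups at this one point.

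\begin{thm}\label{crit}
Let $\rho_\ell\colon\Gamma\to\GL_n(\Zz_\ell)$, $\ell\in\Ll$, be homomorphisms, with $n$ fixed. If the family $(\rho_\ell)_{\ell\in\Ll}$ is independent over $s(I)$ for every inertia group $I\subset\Gal_k$, then it is almost independent.
\end{thm}

For the proof we apply the notation of Section \ref{groups} to $H=\rho(\Gamma)$ and write $\theta\colon\Gamma\to Q$ for the resulting surjection. The hypothesis says that $\rho(s(I))$ is the product of the groups $\rho_\ell(s(I))$. Hence $\rho_\ell(s(I))\subset N_\ell$ for all $\ell$, and $\rho(s(I))\subset N$. In other words,
\begin{equation}\label{unram}
\theta\circ s\colon\Gal_k\to Q\quad\mbox{is unramified.}
\end{equation}

\begin{lemm}\label{small}
The group $Q$ has only finitely many open subgroups of each index.
\end{lemm}

{\em Proof.} It suffices to show that there are finitely many homomorphisms $\psi$ from $Q$ to a given finite symmetric group. Such a $\psi$ is determined by $\psi\theta|\Delta$ and $\psi\theta s$. There are finitely many possibilities for the first by (P), and for the second by (\ref{unram}) and (N).\hfill$\Box$

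\begin{lemm}\label{fab}
Every open subgroup $Q'$ of $Q$ has finite abelianization.
\end{lemm}

{\em Proof.} The group $\Gamma'=\theta^{-1}(Q')$ surjects onto the abelianization $A$ of $Q'$. It is the fundamental group of a connected finite \'etale cover of $S$. This cover is a smooth geometrically connected variety over a finite extension of $k$, with geometric fundamental group $\Delta'=\Delta\cap\Gamma'$. By (P), the image of $\Delta'$ in $A$ is finite. Next, $s^{-1}(\Gamma')=\Gal_{k'}$ for a finite extension $k'/k$. By (\ref{unram}) and (N), the image of $s(\Gal_{k'})$ in $A$ is finite as well. The subgroup $\Delta'\rtimes s(\Gal_{k'})$ has finite index in $\Gamma'$, so $A$ is finite.\hfill$\Box$

{\em End of Proof of Theorem \ref{crit}.} Let $c$ be as in Proposition \ref{solv}, and let $R$ be the intersection of all open subgroups of $Q$ of index at most $c$. By Lemma \ref{small}, $R$ is open. By Proposition \ref{solv}, its image in every $Q_\ell$ is solvable of length at most $c$. Since $Q\subset\prod_\ell Q_\ell$, the same holds for $R$. By Lemma \ref{fab} and induction, each term of the closed derived series of $R$ is open in $Q$. This series reaches the trivial group, so $Q$ is finite.

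Thus $\ker\theta$ is open in $\Gamma$. Its image under $\rho$ is $N=\prod_\ell N_\ell$, and its image under $\rho_\ell$ is $N_\ell$. The family is therefore independent over $\ker\theta$.\hfill$\Box$

\section{Proof of the main theorem}\label{cohom}

We need two results which go back to Katz--Laumon and to de Jong and Berthelot.

\begin{enumerate}
\item[(C1)] Let $f\colon\mathcal X\to S$ be a separated morphism of finite type, where $S$ is a $\Qq$-variety. There is a dense open subscheme of $S$ over which, for all $\ell$ and $q$, the sheaves $\Rrm^qf_*\Zz_\ell$ and $\Rrm^qf_!\Zz_\ell$ are lisse and compatible with base change. Their ranks are bounded independently of $\ell$ (cf.\ \cite[Corollaires 2.6 and 1.3]{Illusie}).
\item[(C2)] Let $Y$ be a separated scheme of finite type over a number field $k_0$. There are a finite extension $k/k_0$ and a finite set $B\subset\Ll$ with the following property. If $I\subset\Gal_k$ is an inertia group of residue characteristic $p$ and $\ell\ne p$, then $I$ acts on $\Hrm^q(Y_{\wt k},\Qq_\ell)$ and $\Hrm^q_{\mathrm c}(Y_{\wt k},\Qq_\ell)$ through a pro-$\ell$ group, and it acts trivially if $p\notin B$ (cf.\ \cite[Th\'eor\`eme 4.3]{Illusie} and \cite[\S3.2]{Serre}).
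\end{enumerate}

{\em Proof of Theorem \ref{main}.} Let $(\rho_\ell)_{\ell\in\Ll}$ be either of the two families. Spread $X$ out to a separated morphism of finite type $f\colon\mathcal X\to S$, where $S$ is a smooth $\Qq$-variety with function field $K$. Shrink $S$ as in (C1). Then every $\rho_\ell$ factors through the quotient $\pi_1(S)$ of $\Gal_K$. After choosing stable lattices and adding trivial summands, we may regard the $\rho_\ell$ as homomorphisms $\pi_1(S)\to\GL_n(\Zz_\ell)$ with a common $n$.

Pick a closed point $x\in S$, with residue field $k_0$ and fibre $Y=f^{-1}(x)$. It gives a homomorphism $s\colon\Gal_{k_0}\to\pi_1(S)$. By (C1), $\rho_\ell\circ s$ is the $d$-th Tate twist of the corresponding cohomology group of $Y$, up to trivial summands. Choose $k$ and $B$ as in (C2). Since $\GL_n(\Zz_p)$ has an open pro-$p$ subgroup, we may enlarge $k$ so that $\rho_p(s(\Gal_k))$ is a pro-$p$ group for each of the finitely many $p\in B$.

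Let $I\subset\Gal_k$ be an inertia group of residue characteristic $p$. For $\ell\ne p$ the $\ell$-adic cyclotomic character is trivial on $I$, so the conclusion of (C2) holds for $\rho_\ell\circ s$.
\begin{enumerate}
\item[a)] If $p\notin B$, then $\rho_\ell(s(I))$ is trivial for all $\ell\ne p$.
\item[b)] If $p\in B$, then $\rho_\ell(s(I))$ is a pro-$\ell$ group for every $\ell$, including $\ell=p$. So $\rho(s(I))$ is pronilpotent. It is the product of its Sylow subgroups, and these are the $\rho_\ell(s(I))$.
\end{enumerate}
In both cases the family is independent over $s(I)$.

Finally let $S'$ be the connected component of $S_k$ containing the $k$-rational point defined by $x$. It is a smooth geometrically connected $k$-variety, $\pi_1(S')$ is an open subgroup of $\pi_1(S)$, and $s|\Gal_k$ is the section given by that point. By Theorem \ref{crit}, the family is independent over an open subgroup of $\pi_1(S')$. It is then independent over the preimage of this subgroup in $\Gal_K$, which is open.\hfill$\Box$

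\begin{thebibliography}{99}
\parskip0em

\bibitem{BGP} G.~B\"ockle, W.~Gajda and S.~Petersen, {\em Independence of $\ell$-adic representations of geometric Galois groups}, J. Reine Angew. Math. 736 (2018); arXiv:1302.6597.

\bibitem{Borel} A.~Borel, {\em Linear algebraic groups}, 2nd edition, Springer, 1991.

\bibitem{CT} A.~Cadoret and A.~Tamagawa, {\em On the geometric image of $\Ff_\ell$-linear representations of \'etale fundamental groups}, Int. Math. Res. Not. (2019).

\bibitem{GP} W.~Gajda and S.~Petersen, {\em Independence of $\ell$-adic Galois representations over function fields}, Compos. Math. 149 (2013); arXiv:1103.2893.

\bibitem{SGA7} A.~Grothendieck et al., {\em Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I)}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem{GL} R.~Guralnick and F.~L\"ubeck, {\em On $p$-singular elements in Chevalley groups in characteristic $p$}, in: Groups and computation III, de Gruyter, 2001, 169--182.

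\bibitem{Hall} M.~Hall, {\em The theory of groups}, Macmillan, 1959.

\bibitem{Illusie} L.~Illusie, {\em Constructibilit\'e g\'en\'erique et uniformit\'e en $\ell$}, Tunis. J. Math. 4 (2022), 159--181. Statement numbers are those of the 2010 manuscript, as cited in \cite{GP}.

\bibitem{IKS} I.~M.~Isaacs, W.~M.~Kantor and N.~Spaltenstein, {\em On the probability that a group element is $p$-singular}, J. Algebra 176 (1995), 139--181.

\bibitem{KL} N.~Katz and S.~Lang, {\em Finiteness theorems in geometric classfield theory}, Enseign. Math. 27 (1981), 285--319.

\bibitem{LP} M.~Larsen and R.~Pink, {\em Finite subgroups of algebraic groups}, J. Amer. Math. Soc. 24 (2011), 1105--1158.

\bibitem{Nori} M.~Nori, {\em On subgroups of $\GL_n(\Ff_p)$}, Invent. Math. 88 (1987), 257--275.

\bibitem{Petersen} S.~Petersen, {\em Group theoretical independence of $\ell$-adic Galois representations}, arXiv:1701.04757.

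\bibitem{Serre} J.-P.~Serre, {\em Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. 88 (2013), 541--554; arXiv:1006.2442.

\bibitem{Steklov} B.~Steklov, {\em Galois coinvariants and fundamental groups of arithmetic schemes}, arXiv:2610.16760.

\end{thebibliography}
\end{document}
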